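\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=*,nosep}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\vp}{\mathfrak{p}}
\newcommand{\sph}{\mathbb{S}^2}
\newcommand{\lb}{\mathcal{I}_{\vp}}
\newcommand{\Cn}{\mathcal{C}_{2n}}
\newcommand{\Rn}{\mathcal{R}_{2n}}
\newcommand{\ZT}{\mathbb{Z}_2}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\MJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MN}{\mathcal{N}}
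\newcommand{\MP}{\mathcal{P}}
\newcommand{\MW}{\mathcal{W}}
\newcommand{\MY}{\mathcal{Y}}
\newcommand{\jet}{\mathsf{j}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}

\title{On the density of critical configurations for $\ZT$ eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two-valued eigenfunctions of the Laplacian on the round sphere with $2n$ branch points. The critical ones, which vanish to order at least $3/2$ at every branch point, model the singularities of $\ZT$ harmonic $1$-forms in dimension three. Chen and He showed that infinitely many configurations of branch points carry a critical eigensection, while generic configurations do not.

We prove that for each $n>1$ the critical configurations are dense in the whole configuration space. The eigensections we construct are non-degenerate and deformation rigid, and their eigenvalues have the least possible multiplicity. We also find the sharp scales on which they occur at high frequency, when the degree of homogeneity stays away from $\frac12\mathbb Z$. The proof uses no finite symmetry group. It reduces the eigenvalue problem at high frequency to a problem about polynomials on an arrangement of great circles.
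\end{abstract}

\maketitle

\section{Introduction}

Write $\Cn$ for the space of configurations of $2n$ distinct points on the unit sphere $\sph\subset\RR^3$. A configuration $\vp$ determines a flat real line bundle $\lb\to\sph\setminus\vp$ with monodromy $-1$ around each of its points. A $\ZT$ eigensection is a nonzero section $f$ of finite energy with $-\Delta f=\lambda f$. We always write $\lambda=\mu(\mu+1)$ with $\mu>0$, and call $\mu$ the degree. In a complex coordinate $z$ centered at a point of $\vp$,
\[
f=\re\,(az^{1/2}+bz^{3/2})+O(|z|^{5/2}).
\]
The eigensection is \textbf{critical} if $a=0$ at every point of $\vp$. In this case we also call the configuration $\vp$ and the pair $(\vp,\mu)$ critical. A critical eigensection is \textbf{non-degenerate} if $b\neq0$ at every point, and \textbf{minimal} if its eigenvalue has multiplicity four, which is the least possible value for $n>1$. We denote by $\Rn$ the set of pairs $(\vp,\mu)$ that carry a minimal non-degenerate critical eigensection.

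If $f$ is critical, then the differential of its homogeneous extension of degree $\mu$ is a $\ZT$ harmonic $1$-form on $\RR^3$, branched along $2n$ rays. Such forms arise as tangent cones in the work of Taubes \cite{Tau}. They have recently been used to construct minimal submanifolds \cite{FMM} and $\ZT$ harmonic $1$-forms \cite{CH26} with singular branching sets. Non-degeneracy is the condition under which the deformation theory of smooth branching sets is developed \cite{Don}.

Taubes and Wu obtained the first examples with $n>1$ from the Platonic solids \cite{TW20}, and studied the eigenvalues as functions on $\Cn$ in \cite{TW24}. Chen and He \cite[Theorems 1.2 and 1.3]{CH24} proved that $\Cn$ contains infinitely many critical configurations for each $n>1$, and that the critical configurations form a meagre set. Their examples lie on a single curve of configurations with dihedral symmetry, and the eigensections are degenerate when $n>2$. Haydys and Salm \cite{HS} searched for further examples numerically. Haydys, He and Salm \cite[Theorem 1.1]{HHS} proved that minimal non-degenerate critical eigensections are deformation rigid: each pair in $\Rn$ has a neighborhood in which every critical pair is a rotation of it.

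All the constructions known to us rely on a finite symmetry group, and they leave the following open.

\begin{question}
Which configurations are limits of critical ones? Does a non-degenerate critical eigensection exist for every $n>1$?
\end{question}

Our main result answers both questions.

\begin{theorem}\label{thm:dense}
For each $n>1$, the configurations that admit a minimal non-degenerate critical eigensection are dense in $\Cn$.
\end{theorem}

In particular, there are critical configurations with no symmetry at all. The theorem follows from a quantitative statement. For $r>0$ and $\mu>1$, consider the box
\[
\MB_r(\vp,\mu)=\big\{(\vp',\mu'):\ \dist(\vp',\vp)<r/\mu,\ \ |\mu'-\mu|<r/\log\mu\big\},
\]
where the distance between nearby configurations is the largest distance between corresponding points. In Definition \ref{def:general} we give an explicit notion of general position, which holds for almost every configuration.

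\begin{theorem}\label{thm:scale}
Let $n>1$, let $\vp^0\in\Cn$ be in general position, and let $0<\delta<\frac14$. There are a neighborhood $U$ of $\vp^0$ and constants $C,c>0$ such that, whenever $\vp\in U$, $\mu\ge C$ and $\dist(\mu,\frac12\mathbb Z)\ge\delta$,
\begin{enumerate}
\item the box $\MB_C(\vp,\mu)$ contains a pair in $\Rn$;
\item it also contains a pair $(\vp',\mu')$ such that $\MB_c(\vp',\mu')$ contains no critical pair.
\end{enumerate}
\end{theorem}

Part (ii) says that the size of the box in (i) is optimal up to the constant. Part (i) gives a lower bound for the number of singularity models, and shows that the gaps between their degrees tend to zero.

\begin{corollary}\label{cor:count}
Let $n>1$ and let $U\subset\Cn$ be open and nonempty. For some $c>0$ and all large $\Lambda$, there are at least $c\,\Lambda^{2n-1}\log\Lambda$ pairs $(\vp,\mu)\in\Rn$, distinct modulo rotations, with $\vp\in U$ and $\lambda\le\Lambda$. For each $\varepsilon>0$, every interval of length $\varepsilon$ far enough along the positive axis contains the degree of a pair in $\Rn$ with $\vp\in U$.
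\end{corollary}

Chen and He call a critical configuration isolated if all nearby critical configurations are rotations of it. At the end of \cite[Section 6]{CH24} they leave open whether the tetrahedral configuration is isolated. Combining Theorem \ref{thm:dense} with \cite{CH24,HHS}, we obtain:

\begin{corollary}\label{cor:countable}
For $n>1$, no critical configuration is isolated. Modulo rotations, the configurations in Theorem \ref{thm:dense} form a countable dense set. For $n=2$ they are all of the critical configurations.
\end{corollary}

For $n>2$, we do not decide whether degenerate or non-minimal critical eigensections can occur in nontrivial families.

We now outline the proof. We integrate a solution against the functions $(x\cdot\nu)^\mu$, with $\nu\in\CC^3$ a null vector, along meridians through the branch points. This gives $2n$ piecewise holomorphic functions that satisfy an exact system of jump relations. As $\mu\to\infty$, the system reduces to a problem about one polynomial on each great circle $\sph\cap p^\perp$, $p\in\vp$. Where two circles cross, the polynomials must agree up to a phase, which is essentially $\mu$ times the distance between the two branch points. We find phases for which this problem has a critical solution, and prove a transversality property there. Moving the branch points by $O(1/\mu)$ brings the phases close to these values, and a degree argument produces an exact critical eigensection.

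Several ingredients have precedents. The transform is a spherical analogue of the period integrals of Lewis and Zagier \cite{LZ}. The local analysis with parabolic cylinder functions follows a standard pattern for Riemann--Hilbert problems \cite{DZ}. The link between branched solutions on a symmetric space and monodromy problems goes back to Sato, Miwa and Jimbo; see \cite{PBT}. The identities obtained from infinitesimal rotations are due to Taubes and Wu \cite{TW20}, and were developed in \cite{CH24}.

\section{$\ZT$ eigensections and singular solutions}

In this section, we define general position and introduce a space of singular solutions that contains the eigenspace. Throughout, $n>1$ and $N=2n$.

\subsection{Configurations in general position}

For $\vp=\{p_1,\dots,p_N\}$ without antipodal pairs, set
\[
d_{jk}=\dist(p_j,p_k),\qquad C_j=\sph\cap p_j^\perp,\qquad v_{jk}=\frac{p_j\times p_k}{|p_j\times p_k|}.
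\]
We call the points $\pm v_{jk}$, where $C_j$ meets $C_k$, the \textbf{nodes}.

\begin{definition}\label{def:general}
A configuration $\vp$ is in \textbf{general position} if
\begin{enumerate}
\item any three of its points are linearly independent;
\item $p_j\cdot p_k\ne0$ and $(p_j\times p_k)\cdot(p_j\times p_h)\neq0$ for distinct $j,k,h$;
\item no nontrivial integer combination of the functions $d_{jk}$, $j<k$, has vanishing differential at $\vp$.
\end{enumerate}
\end{definition}

By (i), exactly two of the circles pass through each node. By (ii), no point of $\vp$ lies on one of the circles, and no node on $C_j$ lies on a great circle through $p_j$ and another point of $\vp$.

Let $\TT=(\RR/2\pi\mathbb Z)^{\binom N2}$, with coordinates indexed by the pairs $j<k$. If each $p_j$ rotates with angular velocity $\omega_j\in\RR^3$, then $d_{jk}$ changes at the rate
\[
\dot d_{jk}(\omega)=(\omega_k-\omega_j)\cdot v_{jk},\qquad\omega=(\omega_1,\dots,\omega_N).
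\]

\begin{lemma}\label{lem:general}
Almost every configuration is in general position. For such a configuration, the homomorphism $\dot d:(\RR^3)^N\to\TT$ has dense image.
\end{lemma}

\begin{proof}
The ordered configurations without antipodal pairs form a connected real analytic manifold, and each of the countably many conditions fails on an analytic subset. These subsets are proper. This is clear for (i) and (ii). An integer combination that involves $d_{jk}$ is not constant, because $d_{jk}$ is the only term that fails to extend smoothly to a generic point of $\{p_j=p_k\}$. Finally, (iii) says that no nontrivial character of $\TT$ is trivial on the image of $\dot d$, so this image is dense.
\end{proof}

We fix $\vp^0$ in general position. Until Section \ref{sec:consequences}, we only consider ordered configurations $\vp$ close to $\vp^0$, which therefore satisfy (i) and (ii), and degrees $\mu\ge n+2$. We put
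\[
\Pi_j(\xi)=\prod_{h\ne j}p_h\cdot\xi,\qquad \Pi_{jk}=\prod_{h\ne j,k}p_h\cdot v_{jk},\qquad\epsilon_{jk}=\sgn\Pi_{jk}.
\]

\subsection{Solutions with poles}

Let $z_j$ be a positively oriented stereographic coordinate centered at $p_j$, so that $C_j=\{|z_j|=1\}$. Near $p_j$, identify sections of $\lb$ with functions that change sign together with $z_j^{1/2}$. We make these choices continuously in $\vp$. For $m\in\mathbb Z+\frac12$ with $m\ge-n-\frac12$, separation of variables gives the local solution
\[
e_m=\frac{\Gamma(\mu+m+1)}{\Gamma(\mu+1)\Gamma(m+1)}\;z^m\;{}_2F_1\Big(-\mu,\mu+1;m+1;\frac{|z|^2}{1+|z|^2}\Big)
\]
of $\Delta e_m+\lambda e_m=0$, where $z=z_j$.

Let $\MM(\vp,\mu)$ be the space of smooth real sections $f$ of $\lb$ with $\Delta f+\lambda f=0$ and $|f|=O(\dist(\cdot,\vp)^{1/2-n})$. On a punctured disk about $p_j$, the Fourier series of $f$ reads
\[
f=\sum_{m\ge\frac12-n}\re\,(a_{j,m}e_m),\qquad a_{j,m}\in\CC.
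\]
The eigenspace $V_\lambda\subset\MM(\vp,\mu)$ is defined by $a_{j,m}=0$ for $m<0$. A nonzero $f$ is critical if $a_{j,m}=0$ for $m\le\frac12$. It is then non-degenerate if all $a_{j,3/2}$ are nonzero.

We use the basic spectral theory from \cite[Proposition 1.1]{TW24}. On the space $\mathcal L_1^2(\lb)$ of finite energy sections, $\Delta$ has discrete spectrum and a complete system of eigensections. Thus the Fredholm alternative holds, and $\mathcal L^2_1(\lb)$ embeds compactly in $L^2$.

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item $\dim_\RR\MM(\vp,\mu)\ge N^2$.
\item Suppose that $(\vp_l,\mu_l)\to(\vp,\mu)$ with $\mu$ finite, and that $0\ne f_l\in\MM(\vp_l,\mu_l)$. After rescaling $f_l$ and passing to a subsequence, its coefficients converge to those of a nonzero element of $\MM(\vp,\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi_j$ be a cut-off function equal to $1$ near $p_j$. The elements of $\MM(\vp,\mu)$ are the sums $f'+f''$ with
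\[
f'=\sum_j\chi_j\sum_{m<0}\re\,(a_{j,m}e_m),\qquad f''\in\mathcal L_1^2(\lb),\qquad(\Delta+\lambda)f''=-(\Delta+\lambda)f'.
\]
The last right-hand side is smooth and supported away from $\vp$. There are $2nN=N^2$ real parameters in $f'$. Solvability imposes at most $\dim V_\lambda$ conditions on them, and any element of $V_\lambda$ may be added to $f''$. This proves (i).

For (ii), normalize so that $\sum_{j}\sum_{m<0}|a_{j,m}|+\|f_l''\|_{L^2}=1$. The equation bounds $f_l''$ in $\mathcal L_1^2$. Pull back by diffeomorphisms that carry $\vp$ to $\vp_l$ and converge smoothly to the identity. Along a subsequence, the coefficients with $m<0$ converge, and $f''_l$ converges weakly in $\mathcal L_1^2$, strongly in $L^2$, and smoothly away from $\vp$. The limit of $f_l$ is a nonzero element of $\MM(\vp,\mu)$. All coefficients converge, since they are determined by the Cauchy data on a small circle of fixed radius.
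\end{proof}

We define the \textbf{jet} of $f$ to be the array $(a_{j,m})$ with $\frac12-n\le m\le3n-\frac32$. Let $\MJ$ be the real vector space of all such arrays, and let $\MW(\vp,\mu)\subset\MJ$ be the subspace of jets of elements of $\MM(\vp,\mu)$. Let $\pr:\MJ\to\MY$ be the projection to the entries with $m\le\frac12$. Then
\[
\dim\MY=N^2+2N,
\]
and a nonzero $f$ is critical exactly when $\pr$ annihilates its jet.

\subsection{Algebraic identities from rotations}

For $\omega\in\RR^3$, let $L_\omega$ be the vector field $x\mapsto\omega\times x$. In the coordinate $z=z_j$,
\[
L_\omega=\eta_j(\pa_z+\bar z^2\pa_{\bar z})+\bar\eta_j(z^2\pa_z+\pa_{\bar z})+i(\omega\cdot p_j)(z\pa_z-\bar z\pa_{\bar z}).
\]
Here $\eta_j=\eta_j(\omega)\in\CC$ is linear in $\omega$, and vanishes only if $\omega$ is parallel to $p_j$. The three operators commute with $\Delta$. Comparing leading terms, we find that they send $e_m$ to
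\begin{equation}\label{eq:ladder}
(\mu+m)e_{m-1},\qquad-(\mu-m)e_{m+1},\qquad me_m,
\end{equation}
respectively. The next lemma is a form of the Taubes--Wu identities that has a limit as $\mu\to\infty$.

\begin{lemma}\label{lem:torque}
There are bilinear maps $Q_{\vp,\mu}:\MJ\times\MY\to(\RR^3)^*$ such that
\begin{enumerate}
\item $Q_{\vp,\mu}(x,\pr x)=0$ for all $x\in\MW(\vp,\mu)$;
\item $Q_{\vp,\mu}$ converges to a bilinear map $Q$ as $\vp\to\vp^0$ and $\mu\to\infty$;
\item if $\pr x=0$ and all entries $a_{j,3/2}$ of $x$ are nonzero, then $Q(x,\cdot)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $[f,g]_j=\oint(f*dg-g*df)$ for the integral over a small circle about $p_j$. Then $[e_m,\bar e_{m'}]_j=0$ always, $[e_m,e_{m'}]_j=0$ unless $m+m'=0$, and
\[
[e_m,e_{-m}]_j=-4\sin(\pi m)\frac{\Gamma(\mu+m+1)\Gamma(\mu-m+1)}{\Gamma(\mu+1)^2}\longrightarrow-4\sin(\pi m).
\]
For $f\in\MM(\vp,\mu)$, Stokes' theorem gives $\mu^{-1}\sum_j[f,L_\omega f]_j=0$. By \eqref{eq:ladder}, the left-hand side is a sum of terms $\re\,(c\,a_{j,m}a_{j,m'})$ with $m\le m'$ and $|m+m'|\le1$, whose coefficients $c$ converge. In each term, $m\le\frac12$ and $m'\le n+\frac12$. Define $Q_{\vp,\mu}(x,y)(\omega)$ by taking $a_{j,m}$ from $y$ and $a_{j,m'}$ from $x$. This gives (i) and (ii).

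For $x$ as in (iii), the entry $y_{j,-1/2}$ occurs in $Q(x,y)(\omega)$ only in the term $4\re\,(\eta_j(\omega)a_{j,3/2}\,y_{j,-1/2})$. If $Q(x,y)(\omega)=0$ for all $y$, then $\omega$ is parallel to every $p_j$, so $\omega=0$.
\end{proof}

\section{An integral transform along meridians}

In this section, we attach to $f\in\MM(\vp,\mu)$ a collection of piecewise holomorphic functions and derive exact relations between them. We write $q=e^{2\pi i\mu}$.

\subsection{Definition and local properties}

For $\xi\in\sph$, choose $\nu=\nu'+i\nu''$ so that $(\nu',\nu'',\xi)$ is a positive orthonormal frame. We regard $\xi$ as the north pole, and orient meridians from $-\xi$ to $\xi$. For $x\in\sph$ we have $|x\cdot\nu|^2=1-(x\cdot\xi)^2$, and $\arg(x\cdot\nu)$ is the longitude of $x$. With $z=z_j(x)$ and $\zeta=z_j(\xi)$,
\begin{equation}\label{eq:rho}
\rho_j(x):=\frac{x\cdot\nu}{p_j\cdot\nu}=\frac{(1-z/\zeta)(1+\zeta\bar z)}{1+|z|^2}.
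\end{equation}
Let $g_j=\rho_j^\mu$ be the branch that is positive on the meridian through $p_j$. Since $\nu\cdot\nu=0$, we have $\Delta g_j+\lambda g_j=0$. Hence the $1$-form
\[
\Omega_j=f*dg_j-g_j*df
\]
is closed. If $\pm\xi\notin\vp$, it vanishes to order $\mu-1$ at $\pm\xi$.

Call $\xi$ \textbf{regular} if it lies neither on a circle $C_j$ nor on a great circle through two points of $\vp$. The points of $\vp$ then have distinct longitudes. Let $I_j^W$ and $I_j^E$ be the integrals of $\Omega_j$ along the meridian through $p_j$, with a small detour to the west and to the east of $p_j$, respectively. In both we use the same branch of $f$ south of $p_j$. Define
\begin{equation}\label{eq:A}
A_j^\pm(\xi)=\tfrac12(I_j^W\mp I_j^E),\qquad A_j=A_j^\pm\ \text{ where }\pm\xi\cdot p_j>0.
\end{equation}
The choice of branch of $f$ amounts to a choice of $\zeta^{1/2}$, so these functions change sign with $\zeta^{1/2}$.

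Equivalently, $2A_j^\pm$ is the integral of $\Omega_j$ over the loop that runs from $\pm\xi$ along the meridian, passes clockwise around $p_j$, and returns. The integrand is closed, depends holomorphically on $\zeta$, and vanishes to high order at the moving base point. Therefore $A_j^\pm$ is holomorphic in $\xi\ne p_j,-p_j$ as long as the arc $[p_j,\pm\xi]$ contains no other point of $\vp$. Replacing $\xi$ by $-\xi$ conjugates $g_j$. As $f$ is real,
\begin{equation}\label{eq:sym}
A_j^-(\xi)=\pm\overline{A_j^+(-\xi)},
\end{equation}
with a sign that depends only on the branches of $\zeta^{1/2}$ at the two points.

\begin{lemma}\label{lem:expansion}
Near $\zeta=0$ we have $A_j^+=i\sum_m a_{j,m}\zeta^m$.
\end{lemma}

\begin{proof}
For small $\zeta$ we may integrate the Fourier series of $f$ term by term. Substitute $z=\zeta u$. The loop becomes a fixed loop based at $u=1$, and
\[
g_j=(1-u)^\mu(1+|\zeta|^2\bar u)^\mu(1+|\zeta u|^2)^{-\mu}.
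\]
Since $*$ is conformally invariant on $1$-forms, the contributions of $e_m$ and $\bar e_m$ have the form $\zeta^mh_1(|\zeta|^2)$ and $\bar\zeta^mh_2(|\zeta|^2)$, with $h_1,h_2$ analytic at $0$. Both are holomorphic in $\zeta$, so $h_1$ and $|\zeta|^{2m}h_2(|\zeta|^2)$ are constant. As $2m$ is odd, $h_2=0$.

To find $h_1(0)$, note that $*d=-i\,d$ on holomorphic functions. For the pair $u^m$, $(1-u)^\mu$, half of the loop integral is therefore
\[
-2i\int_0^1u^m\,d(1-u)^\mu=2i\,\frac{\Gamma(m+1)\Gamma(\mu+1)}{\Gamma(\mu+m+1)},
\]
where the integral is continued analytically in $m$. The normalization of $e_m$ now gives $h_1(0)=2i$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $h\ne j$. Across the arc of those $\xi$ for which $p_h$ lies in the interior of $[p_j,\xi]$, the function $A_j^+$ continues analytically from either side. The two continuations differ by $\pm2\rho_j(p_h)^\mu A_h^+$. Moreover, $A_j^+$ is bounded near $\xi=p_h$.
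\end{lemma}

\begin{proof}
The two continuations are obtained by passing to the west and to the east of $p_h$. Since $g_j=\rho_j(p_h)^\mu g_h$, the first claim follows from \eqref{eq:A} for the index $h$.

For the second, let $r=\dist(\xi,p_h)$. If the path from $p_j$ to $\xi$ enters the disk of radius $r/2$ about $p_h$, divert it along the boundary. On the new path, $\dist(x,\xi)\le3\dist(x,p_h)$. Near $p_h$ we then have $|\Omega_j|=O(\dist(x,p_h)^{\mu-n-1/2})$, which is bounded.
\end{proof}

\subsection{Relations along the great circles}

The following relations come from turning the meridian once around the sphere.

\begin{lemma}\label{lem:relations}
Let $\xi$ be regular.
\begin{enumerate}
\item With $\epsilon=\sgn\Pi_j(\xi)$,
\[
\big|(1-\epsilon q)A_j^--(1+\epsilon q)A_j^+\big|\le2\sum_{h\ne j}|\rho_j(p_h)|^\mu|A_h|.
\]
\item Suppose that $\xi$ is near $v_{jk}$. Put $\epsilon=\epsilon_{jk}$ and $\rho=\rho_j(p_k)$, with $\arg\rho$ near $d_{jk}$. For a choice of branches that is constant near $v_{jk}$,
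\[
\Big|2\rho^\mu A_k^\pm-(1\mp\epsilon q)A_j^-+(1\pm\epsilon q)A_j^+\Big|\le2\sum_{h\ne j,k}|\rho_j(p_h)|^\mu|A_h|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a closed curve in $\sph\setminus\vp$ that meets each meridian once. We require it to pass south of $p_j$, and in case (ii) also south of $p_k$. Every other point should lie on the same side of it as of the equator. Near $v_{jk}$, one fixed curve will do. Continue $f$ and $g_j$ eastwards along the curve, and from there along the meridians. After a full turn, $f$ is multiplied by $\epsilon$ and $g_j$ by $q$.

By Stokes' theorem, the integral of $\Omega_j$ over a meridian changes only when the meridian crosses a point $p_h$. By \eqref{eq:A}, it then changes from $\rho_j(p_h)^\mu(A_h^-+A_h^+)$ to $\pm\rho_j(p_h)^\mu(A_h^--A_h^+)$. The sign is $+$ if the curve passes south of $p_h$, and $-$ otherwise. For the points that occur in the sums above, the change has modulus $2|\rho_j(p_h)|^\mu|A_h|$.

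Write $\equiv$ for equality up to these changes. In case (i), we obtain $A_j^--A_j^+\equiv\epsilon q(A_j^-+A_j^+)$. In case (ii), we obtain
\[
A_j^--A_j^+\equiv\rho^\mu(A_k^-+A_k^+),\qquad\rho^\mu(A_k^--A_k^+)\equiv\epsilon q(A_j^-+A_j^+),
\]
and we take the difference and the sum.
\end{proof}

\section{The high frequency limit}

In this section, we compute the limit of $\MW(\vp,\mu)$ as $\mu\to\infty$ with $q$ bounded away from $\pm1$. We set
\[
\kappa=\frac1\pi\log|\cot\pi\mu|,\qquad\varsigma=\sgn\cot\pi\mu,\qquad t_\epsilon=\frac{1+\epsilon q}{1-\epsilon q}=i\epsilon\varsigma e^{\epsilon\pi\kappa}\quad(\epsilon=\pm1).
\]
These depend only on $q$.

\subsection{The limit problem}

The right-hand side of Lemma \ref{lem:relations}(i) will turn out to be negligible on $C_j$, away from the nodes. We first solve the scalar jump problem that remains.

\begin{lemma}\label{lem:X}
There is a nowhere vanishing holomorphic function $X_j$ on $\sph\setminus(C_j\cup\{\pm p_j\})$, changing sign with $\zeta^{1/2}$ and locally continuous in $(\vp,q)$, with the following properties. Let $X_j^\pm$ be its restriction to $\pm\xi\cdot p_j>0$.
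\begin{enumerate}
\item $\zeta^{-(N-1)/2}X_j$ is holomorphic and nonzero at $\zeta=0$, and $X_j$ has the symmetry \eqref{eq:sym} with the same sign as $A_j$.
\item Away from the nodes, $X_j^\pm$ continue analytically across $C_j$. On $C_j$, with $\epsilon=\sgn\Pi_j$,
\[
X_j^-=t_\epsilon X_j^+,\qquad|X_j^+|=|\Pi_j|^{-1/2}e^{-\epsilon\pi\kappa/2}.
\]
\item Near a node $v\in C_j$, $|X_j|$ is comparable to $\dist(\cdot,v)^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $C_j$, the function $\Pi_j$ is a trigonometric polynomial of degree $N-1$. Its zeros are the $2N-2$ nodes $\zeta_v$, and they are simple. Let $\sigma_v$ be the sign of $\Pi_j$ just before $v$ in the counterclockwise direction. These signs alternate. Put
\[
X_j^+=c\,\zeta^{(N-1)/2}\prod_v(1-\zeta/\zeta_v)^{-\frac12+i\kappa\sigma_v},\qquad|\zeta|<1.
\]
On the unit circle, $\arg(1-\zeta/\zeta_v)$ grows at the rate $\frac12$ and drops by $\pi$ at $\zeta_v$. So $\log|X_j^+|+\frac12\log|\Pi_j|$ is constant on each arc and increases by $\pi\kappa\sigma_v$ at $v$. A choice of $|c|$ gives the stated modulus.

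Define $X_j^-$ by continuing $t_\epsilon X_j^+$ across an arc of sign $\epsilon$. This does not depend on the arc, because the monodromy of $X_j^+$ about $\zeta_v$ is $-e^{-2\pi\kappa\sigma_v}=t_{-\sigma_v}/t_{\sigma_v}$. Since $\sum_v\sigma_v=0$, the function $\zeta^{(N-1)/2}X_j^-$ is holomorphic and nonzero at infinity. Property (iii) is clear.

Finally, $\Pi_j$ is odd. Hence $\overline{X_j^+(-\xi)}/X_j^-(\xi)$ has modulus one on $C_j$ away from the nodes. This quotient is holomorphic on the outer hemisphere, and both it and its inverse are bounded. It is therefore constant, and we choose $\arg c$ to make it the sign in \eqref{eq:sym}.
\end{proof}

For $r\ge0$, let $\MP_r$ be the real vector space of tuples $s=(s_1,\dots,s_N)$, where $s_j$ is a linear combination of $\zeta^{-r},\dots,\zeta^r$ in the coordinate $\zeta=z_j(\xi)$, and
\[
s_j(-\xi)=\overline{s_j(\xi)}.
\]
Its dimension is $N(2r+1)$. For $\theta\in\TT$, and with the nodes of $\vp^0$, define
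\[
K_r(\theta)=\big\{s\in\MP_r:\ s_j(v_{jk})=e^{i\theta_{jk}}s_k(v_{jk})\text{ for all }j<k\big\}.
\]
For $r=N-1$, the values $s_j(v_{jk})$, $k\neq j$, can be prescribed freely: interpolate at the $2N-2$ nodes and then symmetrize. Hence $K_{N-1}(\theta)$ depends smoothly on $\theta$, and
\[
\dim K_{N-1}(\theta)=N(2N-1)-N(N-1)=N^2.
\]

Fix $q^0\ne\pm1$ on the unit circle, and take $X_j$ at $(\vp^0,q^0)$. Define $\jet:\MP_{N-1}\to\MJ$ by expanding $X_js_j=i\sum_ma_{j,m}\zeta^m$ at $\zeta=0$. This map is injective, as it records $2N-1$ coefficients for each $j$. By Lemma \ref{lem:X}(i),
\begin{equation}\label{eq:degrees}
s\in\MP_{n-1}\iff a_{j,m}=0\text{ for all $j$ and }m<0,\qquad s\in\MP_{n-2}\iff\pr\jet s=0.
\end{equation}
In the last case, $a_{j,3/2}\ne0$ if and only if $s_j$ has degree exactly $n-2$.

\subsection{The local model at a node}\label{sec:node}

Fix $j<k$, and write $v=v_{jk}$, $d=d_{jk}$, $\epsilon=\epsilon_{jk}$. Put
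\[
\varkappa=\epsilon\kappa,\qquad\alpha=\tfrac12-i\varkappa,\qquad\beta=\tfrac12+i\varkappa,\qquad c_0=\epsilon\varsigma.
\]
Let $\tau$ be the stereographic coordinate of $\xi$ centered at $v$ in which $p_j=1$ and $p_k=e^{id}$. Applying \eqref{eq:rho} with center $v$, we get
\[
\rho=\rho_j(p_k)=e^{id}\,\frac{1-e^{-2id}\tau^2}{1-\tau^2}=e^{id+w^2/2},\qquad w=2\sqrt{\sin d}\;e^{i(\pi/4-d/2)}\tau+O(\tau^3),
\]
which defines a holomorphic coordinate $w$ near $v$. The signs of $\xi\cdot p_j$ and $\xi\cdot p_k$ are those of $\re\tau$ and $\re\,(e^{-id}\tau)$. As $0<d<\pi$, near $v$ we have, for some $c>0$,
\begin{equation}\label{eq:sectors}
\begin{aligned}
|\arg(\pm w)|&\le\tfrac{3\pi}4-c&&\text{where }\pm\xi\cdot p_j\ge0,\\
|\arg(\mp iw)|&\le\tfrac{3\pi}4-c&&\text{where }\pm\xi\cdot p_k\ge0.
\end{aligned}
\end{equation}

Let $\Psi_\alpha(W)=e^{W^2/4}D_{-\alpha}(W)$, where $D_{-\alpha}$ is the parabolic cylinder function. We need the following classical facts \cite[\S\S12.2, 12.8, 12.9]{DLMF}. The function $\Psi_\alpha$ is entire, $\Psi_\alpha'=-\alpha\Psi_{\alpha+1}$, and the Wronskian of $\Psi_\alpha(W)$ and $\Psi_\alpha(-W)$ is $\sqrt{2\pi}\,e^{W^2/2}/\Gamma(\alpha)$. Locally uniformly in $\alpha$,
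\begin{equation}\label{eq:asymp}
\Psi_\alpha(W)=W^{-\alpha}\big(1+O(W^{-2})\big)\qquad\text{as }W\to\infty,\quad|\arg W|\le\tfrac{3\pi}4-c.
\end{equation}
Finally, since $\alpha+\beta=1$,
\[
e^{W^2/2}\Psi_\beta(\mp iW)=\frac{\Gamma(\alpha)}{\sqrt{2\pi}}\Big(e^{\mp i\pi\beta/2}\Psi_\alpha(W)+e^{\pm i\pi\beta/2}\Psi_\alpha(-W)\Big).
\]

Define
\[
\Lambda_j^+=\Psi_\alpha(W),\quad\Lambda_j^-=c_0\Psi_\alpha(-W),\quad\Lambda_k^+=\gamma\Psi_\beta(-iW),\quad\Lambda_k^-=-c_0\gamma\Psi_\beta(iW),
\]
where
\[
\gamma=-\frac{1+\epsilon q}2\cdot\frac{\sqrt{2\pi}\,e^{i\pi\beta/2}}{\Gamma(\alpha)}.
\]
Because $e^{i\pi\beta}=ie^{-\pi\varkappa}=-c_0/t_\epsilon$, the connection formula gives
\begin{equation}\label{eq:model}
2e^{W^2/2}\Lambda_k^\pm=(1\mp\epsilon q)\Lambda_j^--(1\pm\epsilon q)\Lambda_j^+.
\end{equation}
We also have $|\gamma|=1$. This follows from
\[
\frac{|1+\epsilon q|^2}4=\frac{e^{\pi\varkappa}}{2\cosh\pi\varkappa},\qquad|e^{i\pi\beta/2}|^2=e^{-\pi\varkappa},\qquad|\Gamma(\alpha)|^2=\frac\pi{\cosh\pi\varkappa}.
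\]
The leading terms of these four functions, written in the variable $w$, are
\[
Y_j^+=w^{-\alpha},\quad Y_j^-=c_0(-w)^{-\alpha},\quad Y_k^+=\gamma(-iw)^{-\beta},\quad Y_k^-=-c_0\gamma(iw)^{-\beta},
\]
with principal branches on the half-disks in \eqref{eq:sectors}.

\begin{lemma}\label{lem:H}
The functions $H_j=Y_j^\pm/X_j^\pm$ and $H_k=Y_k^\pm/X_k^\pm$ extend to nowhere vanishing holomorphic functions near $v$, and $|H_j(v)|=|H_k(v)|$.
\end{lemma}

\begin{proof}
On the ray $\arg\tau=\pm\frac\pi2$ of $C_j$, we have $\sgn\Pi_j=\pm\epsilon$ and $Y_j^-/Y_j^+=c_0e^{\pm i\pi\alpha}=t_{\pm\epsilon}$. On the ray $\arg\tau=d\mp\frac\pi2$ of $C_k$, we have $\sgn\Pi_k=\pm\epsilon$ and $Y_k^-/Y_k^+=-c_0e^{\mp i\pi\beta}=t_{\pm\epsilon}$. So $H_j$ and $H_k$ have no jumps. By Lemma \ref{lem:X}(iii), they are bounded above and below near $v$, which proves the first claim.

Now approach $v$ along the two rays with the upper signs. On $C_j$, $\arg w\to\frac{3\pi}4-\frac d2$. On $C_k$, $\arg(-iw)\to\frac d2-\frac{3\pi}4$. Thus $|w|^{1/2}|Y_j^+|$ and $|w|^{1/2}|Y_k^+|$ both tend to $e^{-\varkappa(3\pi/4-d/2)}$. Likewise, $|\Pi_j|/|\tau|$ and $|\Pi_k|/|\tau|$ both tend to $2|\Pi_{jk}|\sin d$. The second claim follows from Lemma \ref{lem:X}(ii).
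\end{proof}

In this lemma we take the branches of $X_j,X_k$ that correspond to the branches of $A_j,A_k$ in Lemma \ref{lem:relations}(ii). Write $H_j(v)/H_k(v)=e^{ib_{jk}(\vp,q)}$, so that $b_{jk}$ is continuous near $(\vp^0,q^0)$. We define the \textbf{phase} $\Theta(\vp,\mu)\in\TT$ by
\begin{equation}\label{eq:phase}
\Theta_{jk}(\vp,\mu)=\mu\,d_{jk}+\epsilon_{jk}\,\kappa\log\mu+b_{jk}(\vp,q).
\end{equation}

\subsection{Convergence of the solution spaces}

We call a sequence $(\vp_l,\mu_l)$ \textbf{admissible} if $\vp_l\to\vp^0$, $\mu_l\to\infty$ and $e^{2\pi i\mu_l}\to q^0\ne\pm1$.

\begin{theorem}\label{thm:limit}
Let $(\vp_l,\mu_l)$ be admissible, and suppose that $\Theta(\vp_l,\mu_l)\to\theta$. For large $l$, the jet map is injective on $\MM(\vp_l,\mu_l)$ and $\dim\MW(\vp_l,\mu_l)=N^2$. Moreover,
\[
\MW(\vp_l,\mu_l)\longrightarrow\jet K_{N-1}(\theta)
\]
in the Grassmannian of $\MJ$.
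\end{theorem}

\begin{proof}
We mostly suppress the index $l$. Choose $r_0>0$ so small that the closed disks of radius $3r_0$ about the nodes are disjoint, and that the following hold on the disk about $\pm v_{jk}$:
\begin{enumerate}[label=(\alph*)]
\item $|p_h\cdot\xi|>\max(|p_j\cdot\xi|,|p_k\cdot\xi|)$ for $h\ne j,k$;
\item the great circles through $\xi,p_j$ and through $\xi,p_k$ each contain only one point of $\vp$;
\item the description in Section \ref{sec:node} is valid.
\end{enumerate}
Let $G_j$ be the set of regular points at distance at least $r_0$ from the nodes on $C_j$, and put
\[
\MN(f)=\max_j\ \sup_{\xi\in G_j}|p_j\cdot\nu|^{n-\frac12}|A_j(\xi)|.
\]
This is finite by Lemmas \ref{lem:expansion} and \ref{lem:cut} and the symmetry \eqref{eq:sym}. If it is zero, then all coefficients of $f$ vanish, and $f=0$ by unique continuation.

Let $f_l\in\MM(\vp_l,\mu_l)$ satisfy $\MN(f_l)=1$. We claim that, along a subsequence, the jet of $f_l$ converges to $\jet s$ for some nonzero $s\in K_{N-1}(\theta)$. The theorem follows from this claim. Indeed, $\jet$ is injective, so for large $l$ no nonzero solution has zero jet. Also, every limit of unit vectors of $\MW(\vp_l,\mu_l)$ lies in $\jet K_{N-1}(\theta)$. This space has dimension $N^2$, and Lemma \ref{lem:M}(i) gives the opposite inequality for the dimensions.

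To prove the claim, put $u_j=A_j/X_j$. This function is single-valued and satisfies $u_j(-\xi)=\overline{u_j(\xi)}$. By Lemma \ref{lem:X},
\begin{equation}\label{eq:ubound}
C^{-1}\le\max_j\ \sup_{G_j}|p_j\cdot\nu|^{N-1}|u_j|\le C
\end{equation}
with $C$ independent of $l$. We shall approximate $u_j$ locally by holomorphic functions. The errors are controlled by the following observation. On $G_h$,
\[
|\rho_j(p_h)|^\mu|A_h|\le|\rho_j(p_h)|^{\mu-n+\frac12}|p_j\cdot\nu|^{\frac12-n}.
\]
Hence, if $|p_h\cdot\xi_0|>|p_j\cdot\xi_0|$ and $\xi_0$ is farther than $r_0$ from the nodes on $C_h$, then
\begin{equation}\label{eq:small}
|\rho_j(p_h)|^\mu|A_h|=O(e^{-c\mu})
\end{equation}
at the regular points near $\xi_0$, for some $c>0$. Here and below, conditions on a fixed point $\xi_0$ refer to the limit configuration $\vp^0$.

\smallskip
\emph{Step 1: away from the nodes.} Let $\xi_0\neq\pm p_j$ be farther than $r_0$ from the nodes on $C_j$. We find a fixed disk about $\xi_0$ and holomorphic functions on it that differ from $u_j$ by $O(e^{-c\mu})$ at regular points. By symmetry, we may assume $\xi_0\cdot p_j\ge0$.

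Suppose first that $\xi_0\notin\vp^0$. The arc $[p_j,\xi_0]$ contains at most one other point $p_h$. If there is none, let $\tilde A=A_j^+$. Otherwise, let $\tilde A$ be one of the two continuations in Lemma \ref{lem:cut}. In this case $p_h\cdot\xi_0>p_j\cdot\xi_0$, and by (b) the estimate \eqref{eq:small} applies. So in both cases $\tilde A$ is holomorphic and $\tilde A-A_j^+=O(e^{-c\mu})$.

If $\xi_0\cdot p_j>0$, then $\tilde A/X_j^+$ is the required function. If $\xi_0\in C_j$, then \eqref{eq:small} applies to every $h\ne j$. Lemma \ref{lem:relations}(i) gives $A_j^-=t_\epsilon A_j^++O(e^{-c\mu})$ near $\xi_0$, while $X_j^-=t_\epsilon X_j^+$. Thus $\tilde A/X_j^+$ approximates $u_j$ on both sides of $C_j$.

Suppose next that $\xi_0=p_h^0$, so that $\xi_0\cdot p_j>0$. On a small disk, $A_j^+$ is holomorphic off a slit that starts at $p_h$. By \eqref{eq:rho}, $\rho_j(p_h)$ has a simple zero at $\xi=p_h$. Hence $\Phi=\rho_j(p_h)^\mu A_h^+$ has monodromy $-q\ne1$ about this point. Fix a branch of $\Phi$ on the slit disk. By Lemma \ref{lem:cut}, there is a constant $c'$ with $|c'|=2/|1+q|$ such that $A_j^+-c'\Phi$ has no jump. This function is bounded, hence holomorphic on the whole disk. By \eqref{eq:small}, $\Phi=O(e^{-c\mu})$, so $(A_j^+-c'\Phi)/X_j^+$ has the required property.

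Near $p_j$, the function $\zeta^{N-1}u_j$ is itself holomorphic on a fixed disk, by Lemma \ref{lem:expansion}. It is uniformly bounded there by \eqref{eq:ubound}. The point $-p_j$ is treated by symmetry.

\smallskip
\emph{Step 2: near the nodes.} By symmetry, it suffices to consider $v=v_{jk}$ with $j<k$. By (b), the four functions $A_j^\pm,A_k^\pm$ are holomorphic on the disk of radius $2r_0$ about $v$. Set $W=\sqrt\mu\,w$, so that $\rho^\mu=e^{i\mu d}e^{W^2/2}$. Since the Wronskian of $\Lambda_j^+$ and $\Lambda_j^-$ has no zeros, there are unique holomorphic functions $U_0,U_1$ on the disk with
\[
A_j^\pm=\mu^{\alpha/2}\big(U_0\Lambda_j^\pm+\mu^{-1/2}U_1\,\pa_W\Lambda_j^\pm\big).
\]
Substitute this in Lemma \ref{lem:relations}(ii), use \eqref{eq:model} and its derivative, and divide by $2e^{W^2/2}$. The error is then at most $\sum_{h\ne j,k}|\rho_k(p_h)|^\mu|A_h|$. By (a) and \eqref{eq:small}, we obtain
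\[
e^{i\mu d}A_k^\pm=\mu^{\alpha/2}\big(U_0\Lambda_k^\pm+\mu^{-1/2}U_1(W\Lambda_k^\pm+\pa_W\Lambda_k^\pm)\big)+O(e^{-c\mu}).
\]
On the annulus $r_0\le\dist(\xi,v)\le2r_0$, we may use \eqref{eq:asymp} on each half-disk in \eqref{eq:sectors}. As $\beta-\alpha=2i\varkappa$, this gives, at regular points,
\begin{equation}\label{eq:matching}
\begin{aligned}
u_j&=H_jU_0+O\big(\mu^{-1}(|U_0|+|U_1|)\big),\\
e^{i\mu d}\mu^{i\varkappa}u_k&=H_k(U_0+wU_1)+O\big(\mu^{-1}(|U_0|+|U_1|)\big)+O(e^{-c\mu}).
\end{aligned}
\end{equation}
By \eqref{eq:ubound}, $U_0$ and $U_1$ are uniformly bounded on the annulus. By the maximum principle, they are uniformly bounded on the disk. Therefore
\[
\tilde u_j=H_jU_0,\qquad\tilde u_k=e^{-i\mu d}\mu^{-i\varkappa}H_k(U_0+wU_1)
\]
are uniformly bounded holomorphic functions on the disk, and they differ from $u_j,u_k$ by $O(\mu^{-1})$ on the annulus. By \eqref{eq:phase},
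\begin{equation}\label{eq:gluing}
\tilde u_j(v)=e^{i\Theta_{jk}}\tilde u_k(v).
\end{equation}

\smallskip
\emph{Step 3: passing to the limit.} For each $j$, finitely many of the disks in Steps 1 and 2 cover $\sph$, even after they are shrunk slightly. By Montel's theorem, the approximating functions converge uniformly on the smaller disks along a subsequence. The limits agree on overlaps. They define a meromorphic function $s_j$ on $\sph$, whose only poles are at $\pm p_j^0$ and have order at most $N-1$. Moreover, $|p_j\cdot\nu|^{N-1}|u_j-s_j|\to0$ uniformly on $G_j$, where $s_j$ is regarded as a Laurent polynomial in $\zeta$.

Thus $s\in\MP_{N-1}$. It is nonzero by \eqref{eq:ubound}, and it lies in $K_{N-1}(\theta)$ by \eqref{eq:gluing}. Finally, $A_j=X_ju_j\to X_js_j$ on a small circle about $\zeta=0$. By Lemma \ref{lem:expansion}, the jet of $f_l$ converges to $\jet s$.
\end{proof}

\section{Critical solutions of the limit problem}

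In this section, we work with $\vp=\vp^0$ and regard $s_j$ as a trigonometric polynomial on $C_j$. By \eqref{eq:degrees}, elements of $K_{n-2}(\theta)$ play the role of critical eigensections, and $K_{n-1}(\theta)$ plays the role of the eigenspace. We find a phase for which these spaces are nonzero and as small as possible, and then prove transversality.

\subsection{Polynomials on the arrangement}

\begin{lemma}\label{lem:extend}
Trigonometric polynomials of degree at most $r$ on $C_1,\dots,C_N$ that agree at all nodes are the restrictions of one polynomial of degree at most $r$ on $\RR^3$.
\end{lemma}

\begin{proof}
Suppose that a polynomial has the right restrictions to $C_1,\dots,C_{j-1}$. The error on $C_j$ vanishes at the $2(j-1)$ simple zeros of $\prod_{h<j}p_h\cdot\xi$. It is therefore zero, or equal to this product times a trigonometric polynomial of degree at most $r-j+1$. Extend the latter to a polynomial of the same degree, add the resulting correction, and continue by induction.
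\end{proof}

Let $\mathcal S=\{\xi\in\CC^3:\xi\cdot\xi=1\}$. The coordinate $\zeta$ on $C_j$ extends to an isomorphism of $\mathcal S\cap p_j^\perp$ with $\CC^*$. The maps $\xi\mapsto-\xi$ and $\xi\mapsto\bar\xi$ become $\zeta\mapsto-\zeta$ and $\zeta\mapsto1/\bar\zeta$. Let $\ell_j\subset\mathbb{CP}^2$ be the line $p_j\cdot\xi=0$.

Call a complex homogeneous polynomial $F$ of degree $N-4$ \emph{simple} if it has $N-4$ distinct zeros on each $\ell_j$, none of them on another of these lines or on the conic $\xi\cdot\xi=0$. Each such zero has two lifts $\pm\xi$ to $\mathcal S$. A \emph{marking} $S\subset\mathcal S$ is a choice of one lift of each of the $N(N-4)$ zeros. We call the marking \emph{good} if every polynomial of degree at most $N-3$ that vanishes on $S$ agrees on $\mathcal S$ with $F$ times an affine function.

\begin{lemma}\label{lem:marking}
There is a simple $F$, real and positive on $\sph$, with a good marking invariant under $\xi\mapsto-\bar\xi$.
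\end{lemma}

\begin{proof}
If $N=4$, take $F=1$ and $S=\varnothing$. Assume $N\ge6$.

\emph{Every simple $F$ has a good marking.} On $\mathcal S$, a polynomial of degree at most $N-3$ is uniquely a sum $P_0+P_1$ of homogeneous polynomials of degrees $N-4$ and $N-3$. Modulo multiples of $F$, the two parts range over spaces of dimensions $\binom{N-2}2-1$ and $\binom{N-1}2-3$. These add up to $N(N-4)$. Goodness is therefore the nonvanishing of the determinant of a square evaluation matrix.

Fix one marking $S$, and describe the others by signs $\sigma_\xi$, $\xi\in S$. The row of the matrix that belongs to $\xi$ is the functional $P_0(\xi)+\sigma_\xi P_1(\xi)$. The determinant has degree at most one in each $\sigma_\xi$. It is thus enough to show that one of its coefficients is nonzero.

Let $S_0\subset S$ contain $N-4$ points over $\ell_1$, and $N-2-j$ points over $\ell_j$ for $2\le j\le N-2$. Then $|S_0|=\binom{N-2}2-1$. The complement $S_1$ contains $j-2$ points over $\ell_j$ for $2\le j\le N-2$, and all points over $\ell_{N-1}$ and $\ell_N$.

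Suppose that $P_0$ vanishes on $S_0$. After we subtract a multiple of $F$, it vanishes on $\ell_1$. The quotient by $p_1\cdot\xi$ has degree $N-5$ and $N-4$ zeros on $\ell_2$, so it vanishes on $\ell_2$. Continuing up to $\ell_{N-3}$, we find that it is zero. Suppose that $P_1$ vanishes on $S_1$. After we subtract $F$ times a linear form, it vanishes on $\ell_N$. After we subtract a multiple of $(p_N\cdot\xi)F$, it also vanishes on $\ell_{N-1}$. The quotient by these two linear factors has degree $N-5$, and the same argument applied to $\ell_{N-2},\dots,\ell_3$ shows that it is zero. By Laplace expansion, the coefficient of $\prod_{\xi\in S_1}\sigma_\xi$ is, up to sign, the product of two nonzero minors.

\emph{The marked simple polynomials form a connected manifold.} They form a finite cover of the set of simple polynomials. This set is the complement of a proper complex algebraic subset of a vector space, so it is connected. It remains to join the markings of one polynomial.

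Take a simple product $F=\phi_1\cdots\phi_{N-4}$ of linear forms, and vary only $\phi_r$. The product stays simple as long as $\phi_r$ vanishes at none of finitely many points of $\mathbb{CP}^2$. Thus $\phi_r$ ranges over the complement of finitely many hyperplanes. Let $e$ be one of the two points where $\ell_j$ meets the conic. It lies on no other line $\ell_k$, because these lines meet in real points. Move $\phi_r$ around a loop that links the hyperplane $\{\phi(e)=0\}$ once, and links none of the others. The zero of $\phi_r$ on $\ell_j$ then winds once around the simple zero $e$ of $\xi\cdot\xi$, so its two lifts are exchanged. All other lifts are preserved. These loops join any two markings.

\emph{Conclusion.} The markings that are not good now form a proper analytic subset of a connected complex manifold. Choose a simple $F$ that is real and positive on $\sph$; a generic real perturbation of $(\xi\cdot\xi)^{n-2}$ will do. Its zeros on $\ell_j$ come in conjugate pairs, so it has a marking invariant under $\xi\mapsto-\bar\xi$. Positivity and invariance persist under small real perturbations of $F$. A nonzero holomorphic function cannot vanish on an open set of real points, so some such perturbation is good.
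\end{proof}

\begin{proposition}\label{prop:s0}
There are $\theta^0\in\TT$ and $s^0\in K_{n-2}(\theta^0)$ such that each $s^0_j$ has degree exactly $n-2$ and no zero on $C_j$, and
\[
K_{n-1}(\theta^0)=\big\{\big((c+i\,\omega_0\cdot\xi)\,s_j^0\big)_j:\ c\in\RR,\ \omega_0\in\RR^3\big\}.
\]
\end{proposition}

\begin{proof}
Take $F$ and $S$ from Lemma \ref{lem:marking}. Let $s_j^0$ be $\zeta^{2-n}$ times a polynomial of degree $2n-4$ whose zeros are the points of $-S$ over $\ell_j$. This set of zeros is invariant under $\zeta\mapsto-1/\bar\zeta$. After multiplying by a constant, we can therefore arrange that $s_j^0(-\xi)=\overline{s_j^0(\xi)}$ on $C_j$. The Laurent polynomial $s_j^0(\zeta)s_j^0(-\zeta)$ has the same degree and the same zeros as $F$, and it equals $|s_j^0|^2$ on $C_j$. After a positive rescaling, $|s_j^0|^2=F$ on $C_j$. In particular, $|s_j^0|=|s_k^0|\neq0$ at $v_{jk}$. This defines $\theta^0$ with $s^0\in K_{n-2}(\theta^0)$.

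The tuples in the statement clearly lie in $K_{n-1}(\theta^0)$. Conversely, let $s\in K_{n-1}(\theta^0)$. The Laurent polynomials $s_j(\zeta)s_j^0(-\zeta)=Fs_j/s_j^0$ have degree at most $N-3$. They agree at the nodes $v_{jk}$, and by symmetry at $-v_{jk}$. By Lemma \ref{lem:extend}, they are the restrictions of one polynomial of degree at most $N-3$, which vanishes on $S$. As $S$ is good, the quotients $s_j/s_j^0$ are the restrictions of one affine function. The symmetry of $s$ forces its constant term to be real and its linear part to be imaginary.
\end{proof}

\subsection{Transversality}

By \eqref{eq:phase}, moving the points changes the phase in the directions $\dot d(\omega)$, while changing $\mu$ moves it mainly in the direction $\boldsymbol\epsilon=(\epsilon_{jk})$. Let
\[
\mathcal T=\{(\omega_0+c_jp_j)_j:\ \omega_0\in\RR^3,\ c_j\in\RR\}\subset(\RR^3)^N.
\]
This space has dimension $N+3$, and consists of the $\omega$ that move $\vp$ by a rotation.

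\begin{proposition}\label{prop:transverse}
Suppose that $\dot s\in\MP_{n-2}$, $\omega\in(\RR^3)^N$ and $\sigma\in\RR$ solve the linearized equations
\begin{equation}\label{eq:linearized}
\Big(\frac{\dot s_j}{s_j^0}-\frac{\dot s_k}{s_k^0}\Big)(v_{jk})=i\big(\dot d_{jk}(\omega)+\epsilon_{jk}\sigma\big),\qquad j<k.
\end{equation}
Then $\sigma=0$, $\omega\in\mathcal T$ and $\dot s\in\RR s^0$.
\end{proposition}

\begin{proof}
Put $s_j=\dot s_j+i(\omega_j\cdot\xi)s_j^0$, so that $s\in\MP_{n-1}$. Put also $R_j=s_j\overline{s_j^0}=Fs_j/s_j^0$ on $C_j$. Then \eqref{eq:linearized} says that
\[
(R_j-R_k)(\pm v_{jk})=\pm i\epsilon_{jk}\sigma F(v_{jk}).
\]
The degree of $R_j$ is at most $N-3$, and that of $\Pi_j$ is $N-1$. Applying the residue theorem to $R_j\,d\zeta/(\zeta\Pi_j)$, we get
\[
\sum_{v\in C_j}\frac{R_j(v)}{\Pi_j'(v)}=0,
\]
where $v$ runs over the nodes and the prime denotes the derivative in $\arg\zeta$. The unit tangent of $C_j$ at $\xi$ is $p_j\times\xi$. Therefore
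\[
\Pi_k'(\pm v_{jk})=-\Pi_j'(\pm v_{jk})=\pm\Pi_{jk}\sin d_{jk}.
\]
Summing the residue identities over $j$ gives
\[
-2i\sigma\sum_{j<k}\frac{F(v_{jk})}{|\Pi_{jk}|\sin d_{jk}}=0.
\]
Every term in the sum is positive, so $\sigma=0$ and $s\in K_{n-1}(\theta^0)$.

By Proposition \ref{prop:s0}, there are $c$ and $\omega_0$ with $\dot s_j-cs_j^0=i\big((\omega_0-\omega_j)\cdot\xi\big)s_j^0$ for all $j$. The left-hand side has degree at most $n-2$, and $s_j^0$ has degree exactly $n-2$. Hence $(\omega_0-\omega_j)\cdot\xi$ vanishes on $C_j$. This gives $\omega\in\mathcal T$ and $\dot s=cs^0$.
\end{proof}

\begin{corollary}\label{cor:empty}
There is $\theta^1\in\TT$ with $K_{n-2}(\theta^1)=0$.
\end{corollary}

\begin{proof}
Proposition \ref{prop:transverse} with $\omega=0$ and $\sigma=0$ shows that $K_{n-2}(\theta^0)=\RR s^0$. Suppose that $K_{n-2}(\theta^0+\sigma\boldsymbol\epsilon)\ne0$ for a sequence of nonzero $\sigma\to0$. Fix an inner product on $\MP_{N-1}$. We can choose elements $s^\sigma$ of these spaces with $s^\sigma\to s^0$ and $s^\sigma-s^0\perp s^0$. Divide $(s^\sigma-s^0,\sigma)$ by its norm and pass to a subsequential limit. We obtain a nonzero solution of \eqref{eq:linearized} with $\omega=0$ and $\dot s\perp s^0$, which contradicts Proposition \ref{prop:transverse}.
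\end{proof}

\section{Existence and distribution of critical configurations}

In this section, we perturb $s^0$ to exact critical eigensections and prove the results of the introduction.

\subsection{From the limit problem to critical eigensections}

Let $(\vp_l,\mu_l)$ be admissible. For $y=(\omega,\sigma)\in(\RR^3)^N\oplus\RR$, let $\vp_l(y)$ be obtained from $\vp_l$ by rotating its $j$-th point with angular velocity $\omega_j$ for time $1/\mu_l$. Put
\[
\mu_l(y)=\mu_l-\frac{\sigma\sin2\pi\mu_l}{2\log\mu_l}.
\]
Since $d\kappa/d\mu=-2/\sin2\pi\mu$, formula \eqref{eq:phase} gives
\begin{equation}\label{eq:variation}
\Theta(\vp_l(y),\mu_l(y))=\Theta(\vp_l,\mu_l)+\dot d(\omega)+\sigma\boldsymbol\epsilon+o(1),
\end{equation}
uniformly for bounded $y$. Here $\dot d$ is taken at $\vp^0$.

\begin{proposition}\label{prop:exact}
If $\Theta(\vp_l,\mu_l)\to\theta^0$, then $\MB_1(\vp_l,\mu_l)$ meets $\Rn$ for all large $l$.
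\end{proposition}

\begin{proof}
Restrict $y$ to the ball $|y|\le\frac12$ in $\mathcal T^\perp\oplus\RR$, which has dimension $2N-2$. The pairs $(\vp_l(y),\mu_l(y))$ then lie in $\MB_1(\vp_l,\mu_l)$. Write
\[
\theta(y)=\theta^0+\dot d(\omega)+\sigma\boldsymbol\epsilon,\qquad\MW_l(y)=\MW(\vp_l(y),\mu_l(y)).
\]
Apply Theorem \ref{thm:limit} along arbitrary convergent sequences of $y$, using \eqref{eq:variation}. For large $l$ and all $y$, the jet map is injective and $\dim\MW_l(y)=N^2$. Moreover, $\MW_l(y)\to\jet K_{N-1}(\theta(y))$ uniformly in $y$. For fixed large $l$, Lemma \ref{lem:M}(ii) and the injectivity of the jet map show that $y\mapsto\MW_l(y)$ has closed graph. As the dimension is constant, this map is continuous.

Fix inner products on $\MP_{N-1}$, $\MJ$ and $\MY$. Near $(0,s^0)$, the set
\[
\mathcal Z=\{(y,s):\ s\in K_{N-1}(\theta(y)),\ s-s^0\perp s^0\}
\]
is a manifold of dimension $(2N-2)+(N^2-1)=\dim\MY-3$. The map $(y,s)\mapsto\pr\jet s$ from $\mathcal Z$ to $\MY$ vanishes at $(0,s^0)$, and it is an immersion there. Indeed, by \eqref{eq:degrees}, a tangent vector $(\omega,\sigma,\dot s)$ in the kernel has $\dot s\in\MP_{n-2}$. It solves \eqref{eq:linearized}, so it is zero by Proposition \ref{prop:transverse}. Let $\MY_1$ be the image of the differential, let $\MY_2$ be its three-dimensional orthogonal complement, and let $P:\MY\to\MY_1$ be the orthogonal projection. Then $(y,s)\mapsto P\pr\jet s$ is a local diffeomorphism from $\mathcal Z$ to $\MY_1$.

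Let $x_l(y,s)$ be the orthogonal projection of $\jet s$ to $\MW_l(y)$. The maps $x_l$ are continuous and converge uniformly to $\jet s$ near $(0,s^0)$. By the stability of the Brouwer degree, $P\pr x_l$ has a zero $(y_l,s_l)$ for large $l$, and these zeros can be chosen to converge to $(0,s^0)$. We thus obtain jets
\[
x_l\in\MW_l(y_l),\qquad x_l\to x^0:=\jet s^0,\qquad\pr x_l\in\MY_2.
\]

The remaining three equations follow from the rotation identities. Passing to the limit in Lemma \ref{lem:torque}(i), we see that $Q(\jet s,\pr\jet s)=0$ on $\mathcal Z$. Differentiate this at $(0,s^0)$, where $\pr x^0=0$. We find that $Q(x^0,\cdot)$ vanishes on $\MY_1$. By Lemma \ref{lem:torque}(iii), it is surjective, so it restricts to an isomorphism $\MY_2\to(\RR^3)^*$. For large $l$, the same is true of $Q_{\vp_l(y_l),\mu_l(y_l)}(x_l,\cdot)$. This map annihilates $\pr x_l\in\MY_2$, so $\pr x_l=0$.

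Hence $x_l$ is the jet of a critical eigensection $f_l$. For large $l$ it is non-degenerate, because all entries $a_{j,3/2}$ of $x^0$ are nonzero. Its eigenspace is isomorphic to $\MW_l(y_l)\cap\{a_{j,m}=0\text{ for }m<0\}$. By upper semicontinuity, \eqref{eq:degrees} and Proposition \ref{prop:s0}, its dimension is at most $\dim K_{n-1}(\theta^0)=4$ for large $l$. On the other hand, \eqref{eq:ladder} shows that $f_l$ and its derivatives along the three coordinate rotations are linearly independent eigensections. So $f_l$ is minimal.
\end{proof}

\subsection{Density}

\begin{proof}[Proof of Theorem \ref{thm:scale}]
It is enough to prove (i) and (ii) separately, since both persist when $U$ shrinks and $C$ grows.

Suppose that (i) fails for every $U$ and $C$. Then there are $\vp_l\to\vp^0$, $\mu_l\to\infty$ and $R_l\to\infty$, with $\dist(\mu_l,\frac12\mathbb Z)\ge\delta$, such that $\MB_{R_l}(\vp_l,\mu_l)$ does not meet $\Rn$. After passing to a subsequence, $(\vp_l,\mu_l)$ is admissible and $\Theta(\vp_l,\mu_l)$ converges. By Lemma \ref{lem:general} and \eqref{eq:variation}, a fixed choice of $\omega$ brings the limit of the phases as close as we like to any given $\theta\in\TT$. A diagonal argument then gives configurations $\vp_l'$ with
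\begin{equation}\label{eq:tune}
\vp_l'\to\vp^0,\qquad\dist(\vp_l',\vp_l)\le\frac{R_l}{2\mu_l},\qquad\Theta(\vp_l',\mu_l)\to\theta.
\end{equation}
Take $\theta=\theta^0$. By Proposition \ref{prop:exact}, the box $\MB_1(\vp_l',\mu_l)\subset\MB_{R_l}(\vp_l,\mu_l)$ meets $\Rn$ for large $l$. This is a contradiction.

Suppose that (ii) fails for every $U$, $C$ and $c$. We obtain sequences as above, and $r_l\to0$, such that the box of size $r_l$ about each point of $\MB_{R_l}(\vp_l,\mu_l)$ contains a critical pair. Choose $\vp_l'$ as in \eqref{eq:tune}, with $\theta=\theta^1$ from Corollary \ref{cor:empty}. Pick a critical pair in $\MB_{r_l}(\vp_l',\mu_l)$ for each $l$. These pairs form an admissible sequence, and by \eqref{eq:variation} their phases tend to $\theta^1$. By Theorem \ref{thm:limit}, the normalized jets of their critical eigensections subconverge to $\jet s$, where $0\neq s\in K_{N-1}(\theta^1)$ and $\pr\jet s=0$. By \eqref{eq:degrees}, $s\in K_{n-2}(\theta^1)=0$, which is again a contradiction.
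\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
By Lemma \ref{lem:general}, every nonempty open subset of $\Cn$ contains a configuration $\vp^0$ in general position. Apply Theorem \ref{thm:scale}(i) with $\vp=\vp^0$ and large $\mu\in\mathbb Z+\frac14$.
\end{proof}

\subsection{Counting and rigidity}\label{sec:consequences}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Choose $\vp^0\in U$ in general position. Apply Theorem \ref{thm:scale} with $\delta=\frac18$, taking the neighborhood relatively compact in $U$. Let $M=\sqrt\Lambda-2$. The quotient of $\Cn$ by rotations has dimension $4n-3$. So the neighborhood contains at least $c_1M^{4n-3}$ configurations whose orbits are at mutual distance more than $4C/M$. The interval $[M/2,M]$ contains at least $c_2M\log M$ numbers at distance at least $\frac18$ from $\frac12\mathbb Z$, and at mutual distance more than $2C/\log(M/2)$.

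The boxes $\MB_C$ about the resulting pairs are disjoint modulo rotations, and each contains a pair in $\Rn$. For large $\Lambda$, these pairs have $\vp\in U$ and $\lambda\le\Lambda$. Their number is at least $c_1c_2M^{4n-2}\log M$, which proves the first claim.

For the second, assume $\varepsilon<1$. The middle half of an interval of length $\varepsilon$ contains a point at distance at least $\varepsilon/8$ from $\frac12\mathbb Z$. Apply Theorem \ref{thm:scale}(i) with $\delta=\varepsilon/8$, and note that $C/\log\mu\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:countable}]
A rotation orbit is closed and nowhere dense in $\Cn$, so the first claim follows from Theorem \ref{thm:dense}. By the theorem of Haydys, He and Salm recalled in the introduction, $\Rn$ is discrete modulo rotations. It is therefore countable modulo rotations, which gives the second claim.

Let $n=2$, and let $f$ be a critical eigensection at any $\vp\in\mathcal C_4$. By \cite[Theorem 1.5, Lemma 4.14, Propositions 4.5 and 4.15]{CH24}, the configuration has no antipodal pair, $f$ is non-degenerate, $\dim V_\lambda\ge4$, and the critical elements of $V_\lambda$ are the multiples of $f$. It remains to show that $\dim V_\lambda\le4$. For $g\in V_\lambda$, Stokes' theorem gives $\sum_j[g,L_\omega L_{\omega'}f]_j=0$, that is,
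\[
\sum_{j=1}^4\re\,\big(\eta_j(\omega)\eta_j(\omega')\,a_{j,3/2}(f)\,a_{j,1/2}(g)\big)=0\qquad\text{for all }\omega,\omega'\in\RR^3.
\]
Regard $\eta_j$ as a null vector in $\CC^3$ orthogonal to $p_j$. The eight points $[\eta_j],[\bar\eta_j]$ of the conic $\xi\cdot\xi=0$ are distinct. So the only real quadratic forms that vanish at all $\eta_j$ are the multiples of $\xi\cdot\xi$. The identities above thus impose five independent real conditions on $(a_{j,1/2}(g))_j\in\CC^4$. Hence $\dim V_\lambda/\RR f\le3$.
\end{proof}

We close with two remarks on the scope of the results.
\begin{enumerate}
\item The constants in Theorem \ref{thm:scale} come from a compactness argument, so the proof gives no explicit bound for the first critical eigenvalue in a given open set.
\item Theorem \ref{thm:limit} excludes degrees that approach $\frac12\mathbb Z$, where $|\kappa|\to\infty$. Critical pairs in that range are not counted by our argument, and we do not claim that the lower bound in Corollary \ref{cor:count} has the sharp order.
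\end{enumerate}

\end{document}
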